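\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\cu}{\square}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the quantitative Einstein relation]{A short proof of the quantitative Einstein relation for reversible diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
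For a reversible diffusion in a random environment, the Einstein relation identifies the mobility under a weak force with the effective diffusivity. \citet{BX} recently bounded the error by a small power of the force $\lambda$. We give a short proof of their theorem which needs no renewal estimates. It also yields the rate they conjectured: $\lambda$ in dimensions $d\ge3$ and $\lambda\sqrt{\log(1/\lambda)}$ in dimension two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

A weak constant force gives a particle in a random medium a small mean velocity. According to the \emph{Einstein relation}, this velocity is, to first order, the force multiplied by the effective diffusivity of the free particle. For reversible diffusions in an environment with finite range of dependence, the relation was proved by \citet*{GMP}, and \citet{BX} obtained an algebraic rate of convergence. We reprove the latter result by a direct argument, which also improves the rate (Theorem~\ref{t.main}).

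\subsection{Setting}\label{ss.setting}

The environment consists of a random symmetric matrix field $\a$ and a random potential $V$ on $\R^d$, subject to Assumption~\ref{a.environment} below. For $\lambda\in[0,1]$, let $X^\lambda$ be the diffusion, started at the origin, with generator
\[
	\mathcal L^\lambda f=\tfrac12e^{2V}\nabla\cdot\bigl(e^{-2V}\a\nabla f\bigr)+\lambda\a e_1\cdot\nabla f\, .
\]
Two classical limit theorems define the quantities that we compare. Under diffusive scaling, $X^0$ converges to a Brownian motion with a deterministic covariance matrix $\Sigma_X$ \citep*{DFGW}. For each $\lambda>0$ there is a deterministic vector $\ell_X(\lambda)$ such that, in almost every environment,
\begin{equation}\label{eq.lln}
	\lim_{t\to\infty}\frac{X^\lambda(t)}{t}=\ell_X(\lambda)\qquad\text{almost surely}
\end{equation}
\citep{Shen,GMP}. The Einstein relation is the statement that $\ell_X(\lambda)/\lambda\to\Sigma_Xe_1$ as $\lambda\downarrow0$.

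\subsection{Main result}\label{ss.main}

Our hypotheses are those of \citet{BX}.

\begin{assumption}\label{a.environment}
	The pair $(\a,V)$ is a measurable random field on a probability space $(\Omega,\mathcal F,\Q)$. For some $\Lambda\ge1$ and some integer $r_0\ge1$:
	\begin{enumerate}
		\item[(A1)] (\emph{Bounds.}) In every environment, $\a$ is symmetric, $\Lambda^{-1}I\le\a\le\Lambda I$, $|V|\le\Lambda$, and both fields are $\Lambda$-Lipschitz.
		\item[(A2)] (\emph{Stationarity.}) Translations of $\R^d$ preserve the law of $(\a,V)$.
		\item[(A3)] (\emph{Finite range.}) The restrictions of $(\a,V)$ to two Borel sets at distance greater than $r_0$ are independent.
	\end{enumerate}
\end{assumption}

\begin{theorem}\label{t.main}
	Let $d\ge2$ and let Assumption~\ref{a.environment} hold. There exists $C=C(d,\Lambda,r_0)<\infty$ such that, for every $\lambda\in(0,1]$,
	\begin{equation}\label{eq.main}
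		\Bigl|\frac{\ell_X(\lambda)}{\lambda}-\Sigma_Xe_1\Bigr|\le C\kappa(\lambda)\, ,
		\qquad
		\kappa(\lambda)\coloneqq
		\begin{cases}
			\lambda, & d\ge3\, ,\\
			\lambda\sqrt{\log(2/\lambda)}, & d=2\, .
		\end{cases}
	\end{equation}
	In particular, for every $\beta\in(0,1)$ there is a deterministic $\lambda_0=\lambda_0(\beta,d,\Lambda,r_0)\in(0,1]$ such that the left side of \eqref{eq.main} is at most $\lambda^\beta$ for all $0<\lambda\le\lambda_0$.
\end{theorem}

The main theorem of \citet[Theorem~1.2]{BX} is the bound $\lambda^\beta$ for some $\beta=\beta(d)\in(0,1/4)$, below a threshold $\lambda_0$ which may be random and satisfies
\[
	\Q(\lambda_0\le\lambda)\le C\exp\bigl(-c(\log(1/\lambda))^{\gamma}\bigr)\qquad\text{for all }\lambda\in(0,1]\, ,
\]
with $C,c>0$ and $\gamma\in(0,1)$ depending on $(d,\Lambda,r_0)$. To recover it, take $\beta=1/5$ in Theorem~\ref{t.main}. Our deterministic $\lambda_0$ satisfies the tail bound with $c=1$, $\gamma=1/2$ and $C=\exp(\sqrt{\log(1/\lambda_0)})$. The estimate \eqref{eq.main} itself is the upper bound conjectured in Section~1.4 of that paper. We do not address matching lower bounds.

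\subsection{Proof strategy}\label{ss.strategy}

Rescale space by $\lambda$, so that the force has unit strength and the coefficients oscillate on scale $\lambda$. Run the diffusion until an independent exponential time of mean $1/\eps$, and let $g$ be its occupation density. The mean displacement is the integral over $\R^d$ of the probability current of $g$. We compare this current with its homogenized counterpart one unit cube at a time, using three facts.

\begin{enumerate}
	\item In the cube at $z\in\ZZ^d$, the error is at most a random number $\xi_z$ times a local norm of $g$. One integration by parts against the correctors of the \emph{unforced} operator shows that $\xi_z$ has size $\kappa(\lambda)$.
	\item We define $\xi_z$ as the best constant in this inequality over \emph{all} functions $g$. It then depends only on the environment in the cube, although the correctors do not. By a union bound, the average of $\xi_z$ over every large connected set containing the origin is at most $C\kappa(\lambda)$.
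	\item Once it has reached a cube, the diffusion spends an expected time of order one near it. So the local norm of $g$ is controlled by the probability of visiting the cube, and the expected number of visited cubes is at most $C/\eps$.
\end{enumerate}

The visited cubes form a connected set. The total error is therefore at most $C\kappa(\lambda)/\eps+O(1)$, and the theorem follows on multiplying by $\eps$ and letting $\eps\downarrow0$ with $\lambda$ fixed.

\subsection{Background}\label{ss.background}

\citet{LR} proved a form of the Einstein relation on times of order $\lambda^{-2}$. To pass from such times to the limit \eqref{eq.lln}, \citet{GMP} refined the regeneration times of \citet{Shen} so as to control them uniformly in $\lambda$; see \citet*{GGN} for random conductances. \citet{BX} made this passage quantitative. They combine a quenched law of large numbers, uniform in $\lambda$, with pointwise homogenization estimates for two resolvent equations, and they extend the renewal structure to the clock of a time change. Here the union bound in (2) takes the place of the renewal theory, and we need neither a time change nor a Girsanov transform. The limit \eqref{eq.lln} serves only to define $\ell_X(\lambda)$ at a fixed $\lambda$.

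Several ideas come from earlier work. The rescaling is from \citet[Section~4]{GMP}, and Lemma~\ref{lem.time} is a variant of the a priori estimates proved there. That the error should be governed by the size of the corrector on scale $\lambda^{-1}$ was predicted by \citet{BX}. The result closest in spirit to our argument is that of \citet[Theorem~1.3]{MP}: the divergence of a bounded stationary field has long-time average $O(\lambda)$ along the forced diffusion. Correctors need not be bounded, which is why we need~(2). The integration by parts in (1) is a standard computation for the homogenization commutator \citep[Section~2.3]{GO}. Obtaining a local quantity by optimizing over all functions in a cube follows the approach of \citet*{AKM}. The union bound is the elementary case, with exponential moments, of the upper bound for greedy lattice animals of \citet*{CGGK}.

Beyond the definitions of $\ell_X$ and $\Sigma_X$ and textbook tools, our only input is the standard corrector bound for the unforced operator (Proposition~\ref{pro.correctors}). Its optimality affects only the rate: a bound $Cr^{1-\beta}$ in \eqref{eq.corrector-bound}, with $\beta\in(0,1)$, would give $C\lambda^\beta$ in \eqref{eq.main} by the same proof.

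\subsection{Outline of the paper}

Section~\ref{sec.prelim} performs the rescaling and Section~\ref{sec.inputs} records the corrector bound. Section~\ref{sec.current} proves facts (1) and (2). Section~\ref{sec.resolvent} contains the deterministic estimates behind (3), and Section~\ref{sec.proof} completes the proof.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Notation}

We fix $\lambda\in(0,1]$ and write $\kappa=\kappa(\lambda)$ and $\Sigma=\Sigma_X$. The positive constants $c,C$ depend only on $(d,\Lambda,r_0)$ and may change from line to line. Set $\cu_r(z)\coloneqq z+(-r,r)^d$ and $\cu_r\coloneqq\cu_r(0)$. Unless indicated otherwise, integrals are over $\R^d$ with respect to Lebesgue measure. Connectedness in $\ZZ^d$ refers to nearest-neighbor edges.

We write $\E$ for expectation under $\Q$ and use the Orlicz norm
\[
	\|Y\|_\psi\coloneqq\inf\bigl\{t>0:\E\exp(|Y|/t)\le2\bigr\}\, ,
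\]
which is equivalent to $\sup_{p\ge2}p^{-1}\|Y\|_{L^p(\Q)}$. By Jensen's inequality, $\E\exp(|Y|/t)\le C$ implies $\|Y\|_\psi\le Ct$.

\subsection{Rescaling}

Define
\[
	m(x)\coloneqq\frac{e^{-2V(x/\lambda)}}{\E[e^{-2V(0)}]}\, ,\qquad
	A(x)\coloneqq m(x)\,\a(x/\lambda)\, ,\qquad
	d\mu\coloneqq m\,e^{2x_1}dx\, .
\]
Then $\E[m(x)]=1$, $c\le m\le C$ and $cI\le A\le CI$, and $(A,m)$ is stationary with range of dependence $\lambda r_0$. The process $Z_t\coloneqq\lambda X^\lambda(t/\lambda^2)$ has velocity $\ell_X(\lambda)/\lambda$ and generator
\[
	Lu\coloneqq\frac{e^{-2x_1}}{2m}\,\nabla\cdot\bigl(e^{2x_1}A\nabla u\bigr)\, .
\]
Let $P_x$ and $E_x$ denote the law and expectation of this diffusion started at $x$, in a given environment. Its It\^o coefficients are bounded, so
\begin{equation}\label{eq.crude}
	E_x|Z_t-x|^2\le C_\lambda(t+t^2)\, .
\end{equation}
Here $C_\lambda$ depends on $\lambda$, as do the Lipschitz constants of $A$ and $m$. These bounds are used only qualitatively.

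\subsection{The resolvent}

For $\eps>0$ and Borel $f\ge0$, let $R_\eps f(x)\coloneqq E_x\int_0^\infty e^{-\eps t}f(Z_t)\,dt$. Let $H^1(\mu)$ be the space of functions $v$ with $v,\nabla v\in L^2(\mu)$. If $f$ is bounded with compact support, then $u=R_\eps f$ is continuous, belongs to $H^2_{\rm loc}(\R^d)\cap H^1(\mu)$, solves $\eps u-Lu=f$, and satisfies
\begin{equation}\label{eq.weak}
	\eps\int uv\,d\mu+\frac12\int e^{2x_1}\nabla u\cdot A\nabla v=\int fv\,d\mu\qquad\text{for all }v\in H^1(\mu)\, .
\end{equation}
These facts are standard. One solves the Dirichlet problem in a ball in $W^{2,p}$ \citep[Theorem~9.15]{GT}, represents the solution by It\^o's formula \citep[Section~2.10]{Krylov}, and lets the radius tend to infinity using the energy and interior $W^{2,p}$ estimates. The symmetry of \eqref{eq.weak} and monotone convergence give
\begin{equation}\label{eq.symmetry}
	\int f\,R_\eps\varphi\,d\mu=\int\varphi\,R_\eps f\,d\mu\qquad\text{for all Borel }f,\varphi\ge0\, .
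\end{equation}

\section{Inputs from quantitative homogenization}\label{sec.inputs}

This section quantifies the sense in which $A$ is close to $\Sigma$ and $m$ is close to $1$. The force plays no role. Recall that $\Sigma$ is the homogenized matrix of the field $\mathbf b\coloneqq e^{-2V}\a/\E[e^{-2V(0)}]$; see \citet[Section~2.2 and the proof of Proposition~3.1]{GMP}. In particular, $\Sigma$ is symmetric and $|\Sigma|\le C$. For a matrix field $\sigma$ we write $(\nabla\cdot\sigma)_j=\sum_k\partial_k\sigma_{jk}$.

\begin{proposition}[Corrector bound]\label{pro.correctors}
	For $1\le i\le d$ there exist a random function $\phi_i$ and a random skew-symmetric matrix field $\sigma_i$, both almost surely in $H^1_{\rm loc}(\R^d)$, such that $\mathbf b(e_i+\nabla\phi_i)=\Sigma e_i+\nabla\cdot\sigma_i$ and, for every $r\ge1$,
	\begin{equation}\label{eq.corrector-bound}
		\biggl\|\Bigl(r^{-d}\int_{\cu_r}|\phi_i|^2+|\sigma_i|^2\Bigr)^{1/2}\biggr\|_\psi\le
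		\begin{cases}
			C, & d\ge3\, ,\\
			C\sqrt{\log(2r)}, & d=2\, .
		\end{cases}
	\end{equation}
\end{proposition}

This holds for every stationary, symmetric, uniformly elliptic field with finite range of dependence: see \citet[Theorem~4.1 and Proposition~6.2]{AKM} or \citet[Corollary~2]{GO}. The latter states the bound, with better stochastic integrability, for unit-scale $L^2$ averages around each point $x$, with right side $C\sqrt{\log(2+|x|)}$ when $d=2$. Averaging over $x\in\cu_r$ by Minkowski's inequality gives the form \eqref{eq.corrector-bound}.

The corresponding estimate for $m$ concerns a sum of independent terms.

\begin{lemma}\label{lem.density}
	The random variable $M\coloneqq\|(m-1)\one_{\cu_1}\|_{H^{-1}(\R^d)}$ satisfies $\|M\|_\psi\le C\kappa$.
\end{lemma}

\begin{proof}
	Divide $\cu_1$ into $\lceil1/\lambda\rceil^d$ equal cubes $U$, whose side lies in $[\lambda,2\lambda]$. The functions $Y_U\coloneqq(m-1)\one_U$ are centered random elements of the Hilbert space $H^{-1}=H^{-1}(\R^d)$. The kernel $G\ge0$ of $(1-\Delta)^{-1}$ is at most $C|x|^{2-d}$ if $d\ge3$, and at most $C\log(2+|x|^{-1})$ if $d=2$. Hence, in every environment,
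	\[
		\|Y_U\|_{H^{-1}}^2\le C\int_U\int_UG(x-y)\,dx\,dy\le C\lambda^d\kappa^2\, .
	\]
	Split the cubes into $(r_0+2)^d$ families, within each of which the mutual distances exceed $\lambda r_0$. The sum $Y$ of the $Y_U$ over one family has at most $C\lambda^{-d}$ terms, and they are independent. Orthogonality gives $\E\|Y\|_{H^{-1}}^2\le C\kappa^2$. By the bounded differences inequality \citep{McD}, $\|Y\|_{H^{-1}}$ exceeds its mean by $t\kappa$ with probability at most $e^{-ct^2}$. Thus $\|Y\|_{H^{-1}}$ has $\psi$-norm at most $C\kappa$, and we sum over the families.
\end{proof}

\section{Local estimates for the current}\label{sec.current}

In this section we attach an error $\xi_z$ to each cube and bound its sum over connected sets. For a function $g$, define the vector fields
\begin{equation}\label{eq.Xi}
	Dg\coloneqq g\,e_1-\tfrac12\nabla g\, ,\qquad
	\Xi g\coloneqq(A-\Sigma)Dg+(1-m)g\,\Sigma e_1\, .
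\end{equation}
The field $ADg$ is the probability current associated with the density $mg$, and $\Xi g$ collects the errors made in replacing $A$ by $\Sigma$ and $m$ by $1$.

Fix $\zeta\in C_c^\infty(\cu_1)$ whose translates $\zeta_z\coloneqq\zeta(\cdot-z)$, $z\in\ZZ^d$, sum to one. Set
\[
	N_z(g)\coloneqq\|g\|_{H^1(\cu_1(z))}+\|\nabla\cdot(ADg)\|_{L^2(\cu_1(z))}
\]
and
\begin{equation}\label{eq.xi}
	\xi_z\coloneqq\sup\biggl\{\frac{1}{N_z(g)}\Bigl|\int\zeta_z\,\Xi g\Bigr|:g\in H^2(\cu_1(z)),\ g\ne0\biggr\}\, .
\end{equation}
Since $A$ is Lipschitz, the ratio is continuous in $g$ for the $H^2$ norm, so the supremum may be restricted to a fixed countable dense set. Consequently $\xi_z$ is a measurable function of the restriction of $(A,m)$ to $\cu_1(z)$. By stationarity, its law does not depend on $z$.

\begin{lemma}[Error in one cube]\label{lem.one-cube}
	We have $\|\xi_0\|_\psi\le C\kappa$.
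\end{lemma}

\begin{proof}
	Fix $i$ and rescale the correctors by setting $\phi\coloneqq\lambda\phi_i(\cdot/\lambda)$ and $\sigma\coloneqq\lambda\sigma_i(\cdot/\lambda)$. Then
	\[
		(A-\Sigma)e_i=\nabla\cdot\sigma-A\nabla\phi\, ,
	\]
	and $M_i\coloneqq\|\phi\|_{L^2(\cu_1)}+\|\sigma\|_{L^2(\cu_1)}$ satisfies $\|M_i\|_\psi\le C\kappa$, by \eqref{eq.corrector-bound} with $r=1/\lambda$. Let $g\in H^2(\cu_1)$. Using the symmetry of $A$ and $\Sigma$ and integrating by parts, we get
	\begin{align*}
		\int\zeta\,e_i\cdot(A-\Sigma)Dg
		&=\int\zeta\,Dg\cdot(\nabla\cdot\sigma-A\nabla\phi)\\
		&=\int\phi\,\nabla\cdot(\zeta ADg)-\sum_{j,k}\int\sigma_{jk}\Bigl((Dg)_j\,\partial_k\zeta+\delta_{j1}\zeta\,\partial_kg-\tfrac12\zeta\,\partial_j\partial_kg\Bigr)\, .
	\end{align*}
	The terms $\sigma_{jk}\partial_j\partial_kg$ sum to zero because $\sigma$ is skew-symmetric. By Cauchy--Schwarz, what remains is at most $CM_iN_0(g)$ in absolute value. Also,
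	\[
		\Bigl|\int\zeta(1-m)g\Bigr|\le M\|\zeta g\|_{H^1(\R^d)}\le CMN_0(g)\, .
	\]
	Therefore $\xi_0\le C(M+M_1+\dots+M_d)$, and Lemma~\ref{lem.density} completes the proof.
\end{proof}

The diffusion might prefer the cubes where $\xi_z$ is large. The next lemma shows that no connected set can gain more than a constant factor by doing so.

\begin{lemma}[Sums over connected sets]\label{lem.animals}
	For $\Q$-a.e.\ environment there exists $W<\infty$ such that, for every finite connected $\Gamma\subseteq\ZZ^d$ containing the origin,
	\[
		\sum_{z\in\Gamma}\xi_z\le C\kappa|\Gamma|+W\, .
	\]
\end{lemma}

\begin{proof}
	By Lemma~\ref{lem.one-cube}, there is $\theta=C\kappa$ with $\E\exp(\xi_z/\theta)\le2$. Let $k\coloneqq r_0+3$. As $z$ ranges over a coset of $k\ZZ^d$, the cubes $\cu_1(z)$ are at mutual distance greater than $r_0$, so the $\xi_z$ are independent. H\"older's inequality over the $k^d$ cosets gives, for each finite $\Gamma$,
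	\[
		\E\exp\Bigl(\frac{1}{k^d\theta}\sum_{z\in\Gamma}\xi_z\Bigr)\le2^{|\Gamma|}\, .
	\]
	A connected set of $n$ sites containing the origin is the range of a walk of $2(n-1)$ steps around a spanning tree, so there are at most $(4d^2)^n$ such sets. By Markov's inequality, the probability that one of them has $\sum_{z\in\Gamma}\xi_z>k^d\theta\,n\log(16d^2)$ is at most $(4d^2)^n2^n(16d^2)^{-n}=2^{-n}$. By Borel--Cantelli, almost surely only finitely many sets $\Gamma$ do so. Choose $W$ large enough to cover these.
\end{proof}

\section{Resolvent estimates}\label{sec.resolvent}

The two estimates of this section hold in every environment. The first is the usual interior estimate, and the second bounds the time that $Z$ spends near a cube.

\begin{lemma}[Interior estimate]\label{lem.interior}
	Let $r\in\{1,2,3\}$, $z\in\ZZ^d$ and $s>0$. If $u\in H^1(\cu_{r+1}(z))$ is a continuous nonnegative solution of $su-Lu=f$ in $\cu_{r+1}(z)$, then
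	\[
		\sup_{\cu_r(z)}u+\|\nabla u\|_{L^2(\cu_r(z))}+\sqrt s\,\|u\|_{L^2(\cu_r(z))}
		\le C\bigl(\|u\|_{L^1(\cu_{r+1}(z))}+\|f\|_{L^\infty(\cu_{r+1}(z))}\bigr)\, .
	\]
\end{lemma}

\begin{proof}
	The weight $\rho\coloneqq e^{2(x_1-z_1)}$ lies in $[e^{-8},e^8]$ on $\cu_{r+1}(z)$, and the equation reads
	\[
		2s\rho mu-\nabla\cdot(\rho A\nabla u)=2\rho mf\, .
	\]
	The first term is nonnegative, so dropping it makes $u$ a subsolution of a uniformly elliptic equation that does not involve $s$. The De Giorgi--Moser estimate \citep[Theorem~4.1, with $p=1$]{HL} then bounds the supremum of $u$ over $\cu_{r+1/2}(z)$ by the right side of the claim. Now test the equation with $\eta^2u$, where $\eta\in C_c^\infty(\cu_{r+1/2}(z))$ equals one on $\cu_r(z)$. This gives Caccioppoli's inequality
	\[
		\int_{\cu_r(z)}\bigl(su^2+|\nabla u|^2\bigr)\le C\int_{\cu_{r+1/2}(z)}\bigl(u^2+|f|u\bigr)\, ,
	\]
	which bounds the other two terms.
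\end{proof}

\begin{lemma}[Time spent near a cube]\label{lem.time}
	For every $\eps\in(0,1]$ and $z\in\ZZ^d$,
	\[
		c\le R_\eps\one_{\cu_4(z)}\le C\qquad\text{on }\overline{\cu_2(z)}\, .
	\]
\end{lemma}

\begin{proof}
	After translating the environment, we may assume that $z=0$. Let $u\coloneqq R_\eps\one_{\cu_4}$.

	\emph{Step 1.} The upper bound holds because the force creates a spectral gap. Write $\|\cdot\|$ for the norm of $L^2(e^{2x_1}dx)$. Since $u^2e^{2x_1}\in W^{1,1}(\R^d)$, its derivative in $x_1$ has integral zero, and so
	\[
		\|u\|^2=-\int e^{2x_1}u\,\partial_1u\le\|u\|\,\|\nabla u\|\, .
	\]
	Together with \eqref{eq.weak} for $v=u$, this gives $\|u\|^2\le\|\nabla u\|^2\le C\int_{\cu_4}u\le C\|u\|$. Hence $\|u\|_{L^1(\cu_3)}\le C\|u\|\le C$, and Lemma~\ref{lem.interior} with $r=2$ yields $u\le C$ on $\overline{\cu_2}$.

	\emph{Step 2.} For the lower bound, let $s\ge1$ and $h\coloneqq1-sR_s\one_{\cu_4}$. Then $0\le h\le1$, and $sh-Lh=0$ in $\cu_4$. Applying Lemma~\ref{lem.interior} with $r=2$ and then with $r=3$, we find
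	\[
		\sup_{\cu_2}h\le C\|h\|_{L^2(\cu_3)}\le Cs^{-1/2}\, .
	\]
	Choose $s=s(d,\Lambda,r_0)\ge1$ so that the right side is at most $1/2$. Since $\eps\le s$, we obtain $u\ge R_s\one_{\cu_4}\ge1/(2s)$ on $\overline{\cu_2}$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{sec.proof}

Both $\ell_X(\lambda)$ and $\Sigma$ are deterministic, so it is enough to compare them in a single environment. By \eqref{eq.lln}, stationarity and Fubini's theorem, almost every environment has the property that
\begin{equation}\label{eq.lln-Z}
	Z_t/t\longrightarrow\ell_X(\lambda)/\lambda\qquad P_x\text{-almost surely, for Lebesgue-a.e.\ }x\, .
\end{equation}
We fix an environment in which \eqref{eq.lln-Z} and the conclusion of Lemma~\ref{lem.animals} both hold.

\begin{proof}[Proof of Theorem~\ref{t.main}]
	Let $f\coloneqq\one_{\cu_1}/\mu(\cu_1)$, so that $c\le f\le C$ on $\cu_1$. Under $P$, with expectation $E$, let $Z$ start from the distribution $f\,d\mu$, and let $T_1$ be an independent exponential variable of mean one. For $\eps\in(0,1]$, set
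	\[
		T\coloneqq T_1/\eps\, ,\qquad w\coloneqq R_\eps f\, ,\qquad g\coloneqq e^{2x_1}w\in H^2_{\rm loc}(\R^d)\, .
	\]
	By \eqref{eq.symmetry}, for every Borel $\varphi\ge0$,
	\begin{equation}\label{eq.occupation}
		E\int_0^\infty e^{-\eps t}\varphi(Z_t)\,dt=\int\varphi\,mg\, .
	\end{equation}
	In particular, $\int mg=1/\eps$, and $Z_T$ has Lebesgue density $\eps mg$. Since $Dg=-\frac12e^{2x_1}\nabla w$, the equation $\eps w-Lw=f$ becomes
	\begin{equation}\label{eq.continuity}
		\nabla\cdot(ADg)=me^{2x_1}f-\eps mg\, .
	\end{equation}
	The right side is the density of $Z_0$ minus the density of $Z_T$.

	\smallskip

	\emph{Step 1.} We count the visited cubes. Let $\tau_z\coloneqq\inf\{t\ge0:|Z_t-z|_\infty\le2\}$ and
	\[
		\mathcal S\coloneqq\{z\in\ZZ^d:\tau_z\le T\}\, ,\qquad p_z\coloneqq P(z\in\mathcal S)=E[e^{-\eps\tau_z}]\, .
	\]
	The set $\mathcal S$ is the union over $t\le T$ of the lattice boxes $\{z:|Z_t-z|_\infty\le2\}$. The path is continuous, so boxes at nearby times overlap. Hence $\mathcal S$ is finite and connected, and it contains the origin because $Z_0\in\cu_1$. By \eqref{eq.occupation},
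	\[
		\int_{\cu_2(z)}mg\le E\int_{\tau_z}^\infty e^{-\eps t}\one_{\cu_4(z)}(Z_t)\,dt\le\int_{\cu_4(z)}mg\, .
	\]
	The strong Markov property at $\tau_z$ and Lemma~\ref{lem.time} place the middle term between $cp_z$ and $Cp_z$. As the cubes $\cu_4(z)$ have bounded overlap, it follows that
	\begin{equation}\label{eq.visits}
		\int_{\cu_2(z)}g\le Cp_z\qquad\text{and}\qquad E|\mathcal S|=\sum_{z\in\ZZ^d}p_z\le\frac C\eps\, .
	\end{equation}

	\smallskip

	\emph{Step 2.} We show that
	\begin{equation}\label{eq.Nz}
		N_z(g)\le Cp_z\qquad\text{for every }z\in\ZZ^d\, .
	\end{equation}
	If $|z|_\infty\ge3$, then $f$ vanishes on $\cu_2(z)$. If $|z|_\infty\le2$, then $\cu_2(z)\cap\cu_1$ contains a cube of side one, so $p_z\ge c$. In both cases $e^{2z_1}\|f\|_{L^\infty(\cu_2(z))}\le Cp_z$. Lemma~\ref{lem.interior} for $w$, with $r=1$, and \eqref{eq.visits} now give
	\[
		\|g\|_{H^1(\cu_1(z))}\le Ce^{2z_1}\|w\|_{H^1(\cu_1(z))}\le C\int_{\cu_2(z)}g+Cp_z\le Cp_z\, .
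	\]
	By \eqref{eq.continuity}, the same bound holds for $\|\nabla\cdot(ADg)\|_{L^2(\cu_1(z))}$. This proves \eqref{eq.Nz}. Summing over $z$ shows also that $g\in W^{1,1}(\R^d)$.

	\smallskip

	\emph{Step 3.} We compute the mean displacement. By \eqref{eq.continuity}, for every $\varphi\in C_c^\infty(\R^d)$,
	\[
		E[\varphi(Z_T)-\varphi(Z_0)]=\int\nabla\varphi\cdot ADg\, .
	\]
	Take $\varphi(x)=x_i\chi(x/n)$, where $\chi\in C_c^\infty(\R^d)$ equals one near the origin. The gradients are bounded uniformly in $n$, the field $ADg$ is integrable, and $E|Z_T|<\infty$ by \eqref{eq.crude}. Letting $n\to\infty$ therefore gives $E[Z_T-Z_0]=\int ADg$. Since $\int\nabla g=0$ and $\int mg=1/\eps$, the definition \eqref{eq.Xi} turns this into
	\begin{equation}\label{eq.identity}
		E[Z_T-Z_0]-\frac{\Sigma e_1}{\eps}=\int\Xi g=\sum_{z\in\ZZ^d}\int\zeta_z\,\Xi g\, .
	\end{equation}

	\smallskip

	\emph{Step 4.} We sum the local errors. Using \eqref{eq.identity}, \eqref{eq.xi} and \eqref{eq.Nz}, then Lemma~\ref{lem.animals} with $\Gamma=\mathcal S$, and finally \eqref{eq.visits}, we obtain
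	\[
		\bigl|\eps E[Z_T-Z_0]-\Sigma e_1\bigr|
		\le C\eps\sum_{z\in\ZZ^d}\xi_zp_z
		=C\eps\,E\sum_{z\in\mathcal S}\xi_z
		\le C\eps\bigl(\kappa E|\mathcal S|+W\bigr)
		\le C\kappa+C\eps W\, .
	\]
	Here $W$ does not depend on $\eps$. As $\eps\downarrow0$, the variables $\eps(Z_{T_1/\eps}-Z_0)$ converge $P$-almost surely to $T_1\ell_X(\lambda)/\lambda$ by \eqref{eq.lln-Z}, and they are bounded in $L^2(P)$ by \eqref{eq.crude}. Their means therefore converge to $\ell_X(\lambda)/\lambda$, which proves \eqref{eq.main}. The last assertion of the theorem follows because $\kappa(\lambda)/\lambda^\beta\to0$ as $\lambda\downarrow0$.
\end{proof}

\end{document}
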